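\documentclass[reqno,twoside,final]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\Image}{\operatorname{Im}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{Diag}}
\newcommand{\ssl}{\operatorname{sl}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\theoremstyle{definition}
\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem{prm}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{conjecture}{Conjecture}

\begin{document}

\title[The L'vov--Kaplansky conjecture for $3\times3$ matrices]
{The L'vov--Kaplansky conjecture for $3\times 3$ matrices: characteristic $3$ and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an algebraically closed field, and let $p$ be a multilinear
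polynomial having a non-scalar value on $M_3(K)$. We prove the following:
\begin{itemize}
\item In characteristic $3$ the image of $p$ is $\ssl_3(K)$ or $M_3(K)$.
Thus the L'vov--Kaplansky conjecture holds for $M_3(K)$.
\item In the other characteristics the image contains $\ssl_3(K)$ if the
coefficients of $p$ lie in a field without a primitive cube root of $1$
(for instance, if they are real), or if $p$ is a Lie or Jordan polynomial.
\item For arbitrary coefficients, an image that is dense in $M_3(K)$
contains every nonderogatory matrix of nonzero trace.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

This paper sharpens the description, due to Kanel-Belov, Malev and Rowen
\cite{BMR2}, of the set $\Image p$ of values of a multilinear polynomial
$p$ on $3\times3$ matrices. The guiding question is attributed to L'vov
and Kaplansky.

\begin{conjecture}\label{LK}
The values of a multilinear polynomial on $M_n(K)$ form a vector space,
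necessarily one of $\{0\}$, the scalars $K$, the trace zero matrices
$\ssl_n(K)$, and $M_n(K)$.
\end{conjecture}

The conjecture holds for $n=2$ over quadratically closed fields
\cite{BMR1}. Over $\mathbb C$ it holds for polynomials of degree three
\cite{DK}, \cite{V2}, for Lie polynomials of degree at most four
\cite{Sp}, and whenever $n$ is large in terms of the degree \cite{V3}.
The weaker inclusion $\ssl_n(K)\subseteq\Image p$ is treated for degree at
most four in \cite{Me} and \cite{BW}. See \cite{BMRY} for a survey.

From now on $K$ is algebraically closed. When $\Char K\neq3$, we write
$\varepsilon$ for a primitive cube root of $1$. A $3\times3$ matrix is
\emph{$3$-scalar} if its characteristic polynomial has the form
$T^3-\alpha$. For $n=3$ and unrestricted degree, the following is known.

\begin{theorem}[{\cite[Theorem 2]{BMR2}}]\label{old}
On $M_3(K)$, the image of a multilinear polynomial is $\{0\}$; or $K$; or
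$\ssl_3(K)$, possibly without its diagonalizable matrices of discriminant
$0$; or a dense subset of $M_3(K)$; or the set of $3$-scalar matrices; or
the set of sums of a scalar and a $3$-scalar matrix.
\end{theorem}

Call $p$ \emph{noncentral} if it has a non-scalar value on $M_3(K)$, and
\emph{trace-vanishing} if $\Image p\subseteq\ssl_3(K)$. Let
$p^{\mathrm{rev}}$ be obtained from $p$ by reversing every monomial. A
$3\times3$ matrix is \emph{nonderogatory} if its minimal polynomial has
degree $3$. Our main result is the following.

\begin{theorem}\label{main}
Let $p$ be a noncentral multilinear polynomial evaluated on $M_3(K)$.
\begin{enumerate}
\item If $\Char K=3$, then $\Image p=\ssl_3(K)$ or $\Image p=M_3(K)$.
\item If $\Char K\ne3$, then $\ssl_3(K)\subseteq\Image p$ in each of the
following cases:
\begin{enumerate}
\item the coefficients of $p$ lie in a subfield not containing
$\varepsilon$;
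\item $p^{\mathrm{rev}}=\pm p$;
\item $p$ is trace-vanishing and is not an identity of $M_2(K)$.
\end{enumerate}
\item If $\Char K\ne 3$ and $\Image p$ is dense in $M_3(K)$, then
$\Image p$ contains all scalar matrices and all nonderogatory matrices of
nonzero trace.
\end{enumerate}
\end{theorem}

Part (1) proves Conjecture~\ref{LK} for $n=3$ in characteristic $3$. To
our knowledge, it is the first case in which the conjecture is settled in
all degrees for a fixed $n\geq3$. In the other characteristics we obtain
two consequences.

\begin{cor}\label{cor1}
Suppose that $\Char K\neq3$ and that the multilinear polynomial $p$
satisfies {\rm(a)} or {\rm(b)}; for example, $K=\mathbb C$ and $p$ has real
coefficients. Then $\Image p$ is one of the following:
\begin{itemize}
\item $\{0\}$,
\item $K$,
\item $\ssl_3(K)$, or
\item $M_3(K)$, possibly without some matrices of nonzero trace that are
sums of a scalar and a rank one matrix.
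\end{itemize}
\end{cor}

\begin{cor}\label{cor2}
If $\Char K\ne3$, then every multilinear Lie polynomial that is not an
identity of $\ssl_3(K)$ maps $\ssl_3(K)$ onto itself.
\end{cor}

The possible exceptions in Corollary~\ref{cor1} lie in a variety of
codimension $3$. Under (a) or (b), Problems 1, 2 and 4 of \cite{BMR2}
therefore have negative answers. For rational coefficients, the negative
answer to Problem~1 (on polynomials with $3$-scalar values) was known; see
\cite{Sp}. Corollary~\ref{cor2} answers the multilinear case of Questions
4 and 5 of \cite{BMR4}. We do not prove the full conjecture for $n=3$ when
$\Char K\neq3$. Section~\ref{open} states what remains.

The cyclic permutation $\chi$ and the use of division algebras come from
\cite{BMR2}. The $\mathbb Z_n$-grading is applied to this problem in
\cite{BMR3}, \cite{CM} and \cite{GM}, the clock and shift matrices in
\cite{DK}, and the Weyl algebra in \cite{V1}.

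\section{Images of Polynomials}

We write the characteristic polynomial of a $3\times3$ matrix as
$T^3-\omega_1T^2+\omega_2T-\omega_3$. It determines a nonderogatory matrix
up to similarity. Every other matrix is similar to $\lambda I$, to
$\lambda I+e_{12}$, or to $\diag\{\lambda,\lambda,\mu\}$ with
$\lambda\ne\mu$. The word \emph{general} means ``in a suitable nonempty
Zariski open set''.

\begin{rem}
For $p=p(x_1,\dots,x_m)$ multilinear, $\Image p$ is closed under
similarity and under multiplication by scalars. Moreover,
\begin{equation}\label{der}
[z,p(x_1,\dots,x_m)]=\sum_{i=1}^m p(x_1,\dots,[z,x_i],\dots,x_m).
\end{equation}
\end{rem}

\begin{rem}\label{factors}
The irreducible factors of a nonzero multilinear form are multilinear in
pairwise disjoint sets of (vector) variables. Hence the form is
squarefree, and each irreducible factor is determined up to a scalar by
its set of variables.
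\end{rem}

\begin{lemma}[{\cite[Lemmas 4 and 5]{BMR1}}]\label{span}
On matrix units of $M_n(K)$, each value of a multilinear polynomial $p$ is
diagonal or a multiple of a matrix unit. The span of $\Image p$ is one of
$\{0\}$, $K$, $\ssl_n(K)$, $M_n(K)$. If $p$ has a non-scalar value, then
$e_{12}\in\Image p$.
\end{lemma}

Part (a) of the next lemma is due to Malev \cite{M}. Part (b) refines a
density argument of \cite{BMR2}.

\begin{lemma}\label{small}
Let $f\colon V_1\times\dots\times V_m\to U$ be a multilinear map over an
algebraically closed field, whose values span $U$.
\begin{enumerate}
\item[(a)] If $\dim U\le2$, then $f$ is surjective.
\item[(b)] If $\dim U=3$, then $\Image f\supseteq U\setminus U'$ for some
$2$-dimensional subspace $U'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $\dim U=2$. Choose tuples $x,x'$ with independent values
that differ in as few positions as possible, say in the first $k$. Any
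proper mixture of $x$ and $x'$ has a value proportional to both $f(x)$ and
$f(x')$, and this value is therefore $0$. Thus
$$f(sx_1+tx_1',x_2+x_2',\dots,x_k+x_k',x_{k+1},\dots,x_m)=sf(x)+tf(x').$$

(b) Take $k$ minimal such that the values still span $U$ for some fixed
$x_{k+1},\dots,x_m$. If $k=1$, then $f$ is surjective. Otherwise consider
the resulting bilinear map
$B\colon(V_1\otimes\dots\otimes V_{k-1})\times V_k\to U$. For $y\in V_k$,
the image $L(y)$ of $B(\cdot,y)$ has dimension at most $2$, so
$L(y)\subseteq\Image f$ by (a). If all $L(y)$ have dimension at most $1$,
then three of them span $U$, and $B(v,\cdot)$ is surjective for general
$v$.

In the remaining case choose $y,y'$ with $\dim L(y)=2$ and
$L(y')\not\subseteq L(y)$. For general $v,v'$, the map $B$ induces a
linear surjection $\pi$ from
$\langle v,v'\rangle\otimes\langle y,y'\rangle$ onto $U$. Identify its
domain with the $2\times2$ matrices, and let $\kappa$ span $\ker\pi$.
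Singular matrices are pure tensors, so $\pi$ sends them into $\Image f$.
Write
$$\det(w+t\kappa)=\det w+t\beta(w)+t^2\det\kappa .$$
If $\det\kappa\neq0$, this always has a root $t$, and $f$ is surjective.
If $\det\kappa=0$, then $\beta$ is a nonzero linear form with
$\beta(\kappa)=0$, and we take $U'=\pi(\ker\beta)$.
\end{proof}

\subsection{The case $M_3(K)$}

Read matrix indices modulo $3$, and let $A_k$ be the span of the $e_{ij}$
with $j-i\equiv k$. This is a $\mathbb Z_3$-grading of $M_3(K)$, in which
$A_0$ consists of the diagonal matrices. Put $H=A_0\cap\ssl_3(K)$. Let
$\chi$ be conjugation by $v=e_{12}+e_{23}+e_{31}$. It preserves each $A_k$
and permutes its three matrix units cyclically.

For $g\in\mathbb Z_3^m$ put $|g|=\sum g_i$ and
$V_g=A_{g_1}\times\dots\times A_{g_m}$. Then $p$ restricts to a map
$$p_g\colon V_g\to A_{|g|}$$
that commutes with $\chi$. The values of all the $p_g$ have the same span
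as $\Image p$.

\begin{rem}\label{stable}
Let $h\neq0$ be a $\chi$-invariant polynomial on $V_g$, of degree at most
$2$ in each $x_i$. Then every irreducible component of $\{h=0\}$ is
$\chi$-stable. Otherwise $h$ would have three distinct irreducible factors
involving the same variable.
\end{rem}

The next lemma is essentially contained in \cite{BMR2}.

\begin{lemma}\label{cube}
If $p$ is noncentral, then $\Image p$ contains every nonderogatory
$3$-scalar matrix.
\end{lemma}

\begin{proof}
By Lemma~\ref{span}, $p_g\ne0$ for some $g$ with $|g|=1$. The span of its
values is stable under $\chi$ and under conjugation by diagonal matrices,
so it is $A_1$. The matrix $ae_{12}+be_{23}+ce_{31}$ has characteristic
polynomial $T^3-abc$, and it is nonderogatory if at most one of $a,b,c$ is
$0$. By Lemma~\ref{small}(b), $p_g$ has a value with $abc\ne0$, and also a
value with exactly one of $a,b,c$ equal to $0$. Now take scalar multiples.
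\end{proof}

We now show how to pass from diagonal values to nonderogatory ones.

\begin{lemma}\label{cyclic}
Let $|g|=0$, and let $X\subseteq V_g$ be an irreducible $\chi$-stable
closed subset such that the closure of $p(X)$ has dimension $2$. Suppose
that for general $x\in X$, the value $p(x)$ is a nonzero multiple of a
matrix with $\omega_1=\alpha_1$ and $\omega_2=\alpha_2$. Then $\Image p$
contains all nonderogatory matrices with $\omega_1=\alpha_1$ and
$\omega_2=\alpha_2$.
\end{lemma}

\begin{proof}
For some $x\in X$ the diagonal matrix $p(x)$ is not scalar, so
$[v,p(x)]\neq0$. By \eqref{der}, there is an $i$ for which the map
$$e\colon X\times A_{g_i+1}\to A_1,\qquad
e(x,y)=p(x_1,\dots,x_{i-1},y,x_{i+1},\dots,x_m)$$
is nonzero. Its three coordinates are permuted cyclically by $\chi$, and
its domain is irreducible and $\chi$-stable. Hence their product $\det e$
is not identically zero.

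Fix $\alpha_3\in K$. Only finitely many diagonal matrices have
$(\omega_1,\omega_2,\omega_3)=(\alpha_1,\alpha_2,\alpha_3)$. So for general
$(x,y)$ we have $\det e(x,y)\ne0$ and $p(x)=cd$, where $c\ne0$,
$\omega_1(d)=\alpha_1$, $\omega_2(d)=\alpha_2$ and $\det d\ne\alpha_3$. By
linearity in $x_i$, we have $d+te\in\Image p$ for every $t$. This matrix
has the same $\omega_1$ and $\omega_2$ as $d$, and its determinant is
$\det d+t^3\det e$. The determinant equals $\alpha_3$ for some $t\neq0$.
For every $\lambda$, the minor of $d+te-\lambda I$ in rows $1,2$ and
columns $2,3$ is then nonzero. Thus $d+te$ is nonderogatory.
\end{proof}

\begin{prop}\label{crit}
Suppose that some $p_g$ with $|g|=0$ has a value $d$ with $\omega_1(d)=0$
and $\omega_2(d)\neq0$. Then $\Image p$ contains all nonderogatory
matrices of trace $0$. If $\Char K\neq3$, then
$\ssl_3(K)\subseteq\Image p$.
\end{prop}

\begin{proof}
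Let $X$ be an irreducible component of $\{\tr p_g=0\}$ on which the value
$d$ is taken. Either $X=V_g$, or $X$ is defined by an irreducible factor
$\phi$ of $\tr p_g$. In both cases $X$ is $\chi$-stable
(Remark~\ref{stable}), and $p(X)$ is a cone in $H$.

The matrices $d$ and $\chi(d)$ are not proportional. Indeed, $\chi(d)=cd$
gives $c^3=1$, and also $c^2=1$ because $\omega_2(d)\ne0$. Then $d$ would
be a scalar matrix of trace $0$, and such a matrix has $\omega_2=0$. Since
$X$ is irreducible, it follows that $p(X)$ is dense in $H$.
Lemma~\ref{cyclic} therefore applies with $\alpha_1=0$ and any
$\alpha_2\ne0$. Together with Lemma~\ref{cube}, this proves the first
assertion.

Let $\Char K\neq3$. Since $e_{12}\in\Image p$, it remains to obtain
$\diag\{1,1,-2\}$. Its three cyclic permutations span three different
lines of $H$. So it suffices to show that $\Image p$ omits at most two
lines of $H$. If $X=V_g$, this follows from Lemma~\ref{small}(a).

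Otherwise choose a matrix entry $\xi$ occurring in $\phi$, say an entry of
$x_i$. Write $\phi=a\xi+b$ and $p_g=\xi P+P'$, where $a,b,P,P'$ depend
only on the other entries, and put $R=aP'-bP$. By linearity in $x_i$,
every value of $R$ lies in $\Image p$. On the dense subset $a\neq0$ of $X$
we have $p_g=R/a$. Hence $R$ takes values in $H$, and its direction is not
constant. We can therefore fix all the entries but one, say $t$, so that
the direction of $R(t)$ is not constant. As $\deg_tR\le2$, we have
$R(t)=c(t)R_0(t)$, where $\deg c\le1$ and $R_0$ defines a surjective
morphism $\PP^1\to\PP(H)$. Only the directions corresponding to $t=\infty$
and to a root of $c$ can be omitted.
\end{proof}

In characteristic $3$, $M_3(K)$ is a quotient of the Weyl algebra. This
supplies the remaining matrices of trace $0$.

\begin{prop}\label{weyl}
If $\Char K=3$ and $p$ is noncentral, then $\lambda I$ and
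$\lambda I+e_{12}$ lie in $\Image p$ for all $\lambda\in K$.
\end{prop}

\begin{proof}
Let $\xi$ be multiplication by $t$ and let $\eta=d/dt$, both acting on
$K[t]/(t^3)$. The \emph{monomials} $\xi^i\eta^j$, $0\le i,j\le2$, form a
basis of $M_3(K)$. We say that $\xi^i\eta^j$ has \emph{degree} $i+j$ and
\emph{weight} $i-j$. The weight is a $\mathbb Z$-grading of the algebra,
and
\begin{gather*}
[\eta,\xi^i\eta^j]=i\xi^{i-1}\eta^j,\qquad
[\xi,\xi^i\eta^j]=-j\xi^i\eta^{j-1},\\
[\xi^2,\xi^i\eta^j]=-2j\xi^{i+1}\eta^{j-1}-j(j-1)\xi^i\eta^{j-2}.
\end{gather*}
Let $B_d$ be the span of the monomials of degree at most $d$. Let $U_n$ be
the span of the values of $p$ on tuples of monomials of total degree at
most $n$, with $U_{-1}=0$. By Lemma~\ref{span} there is a least $n$ with
$U_n\not\subseteq B_1$. By \eqref{der}, $\ad\xi$ and $\ad\eta$ map $U_n$
into $U_{n-1}\subseteq B_1$, so $U_n\subseteq B_2$. As $U_n$ is spanned by
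weight vectors, it contains one of $\eta^2$, $\xi\eta+cI$, $\xi^2$. It is
also stable under $\ad\xi^2$, so in every case it contains $\xi^2$.

After rescaling $p$, we thus have a tuple $x$ of monomials, of total
degree at most $n$, with $p(x)=\xi^2$. Let $\partial_i$ apply $\ad\eta$ to
the $i$-th entry of a tuple. The values $p(\partial_ix)$ and
$p(\partial_i\partial_jx)$ lie in $B_1$ and have weights $1$ and $0$
respectively. Hence
$$p(\partial_ix)=a_i\xi,\qquad p(\partial_i\partial_jx)=c_{ij}I,\qquad
c_{ij}=c_{ji}.$$
Formula \eqref{der} with $z=\eta$ gives $\sum_ia_i=2$ and
$\sum_jc_{ij}=a_i$.

Put $J=\{i: a_i\ne0\}$. We claim that $c_{ij}\neq0$ for some $i,j$ that
are both in $J$ or both outside $J$. Otherwise
$$2=\sum_{i\in J}a_i=\sum_{i\in J,\ j\notin J}c_{ij}
=\sum_{j\notin J}a_j=0 .$$
Fix such $i,j$; in particular $I\in\Image p$. If $i=j$, replacing $x_i$ by
$x_i+[\eta,[\eta,x_i]]$ gives the value $\xi^2+c_{ii}I$. If $i\ne j$,
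choose nonzero $s_1,s_2$ with $a_is_1+a_js_2=0$. Replacing $x_i$ by
$x_i+s_1[\eta,x_i]$ and $x_j$ by $x_j+s_2[\eta,x_j]$ gives the value
$\xi^2+c_{ij}s_1s_2I$. Every nonzero multiple of $\xi^2$ is similar to
$e_{12}$, so we obtain $\lambda I+e_{12}$ for all $\lambda\neq0$. For
$\lambda=0$ use Lemma~\ref{span}.
\end{proof}

\subsection{Linear subspaces of the image}

In this subsection $\Char K\neq3$. Let $F$ be the perfect closure of the
rational function field $K(t_1,t_2)$, and let $D$ be the symbol algebra
$(t_1,t_2)_\varepsilon$ of degree $3$ over $F$. We use the following
standard facts \cite{GS}. The algebra $D\otimes_FE$ is a division algebra
for every finite extension $E/F$ of degree prime to $3$. Each element of
$D\setminus F$ generates a cubic field, which is its centralizer.

A bar denotes extension of scalars to the algebraic closure $\bar F$. Thus
$\bar D=M_3(\bar F)$, and $D$ is Zariski dense in $\bar D$. We call a
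subspace $M\subseteq D$ \emph{commuting} if the elements of $b^{-1}M$
commute with each other for every nonzero $b\in M$.

\begin{lemma}\label{rankone}
If $\dim_FM=3$ and $\bar M$ contains a matrix of rank one, then $M$ is
commuting.
\end{lemma}

\begin{proof}
The right ideal generated by the rank one elements of $\bar M$ is nonzero
and Galois-stable, so it is $\bar D$. Hence three of these elements have
independent column spaces, and they form a basis of $\bar M$. Their row
spaces are also independent, since $M$ contains invertible elements. Thus
$\bar M=P\Delta P'$, where $P,P'$ are invertible and $\Delta$ is the
diagonal subalgebra. Then $b^{-1}\bar M=P'^{-1}\Delta P'$.
\end{proof}

Let $f\colon D^n\to D$ be an $F$-multilinear map. We write $\Image f$ for
$f(\bar D^n)$, and we call $f$ \emph{equivariant} if it commutes with
simultaneous conjugation in $\bar D$.

\begin{lemma}\label{scalar}
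If $f$ is equivariant and $\sigma\ne0$ is a conjugation-invariant
multilinear form on $\bar D^n$, then $f(x)$ is scalar for some $x$ with
$\sigma(x)\neq0$.
\end{lemma}

\begin{proof}
Put $u=\diag\{1,\varepsilon,\varepsilon^2\}$. The matrices $u^iv^j$ form a
basis of common eigenvectors for conjugation by $u$ and by $v$. Choose a
tuple $x$ of them with $\sigma(x)\ne0$. Since $\sigma$ is invariant, the
product of the eigenvalues of the entries of $x$ is $1$ for both
conjugations. So $f(x)$ commutes with $u$ and $v$.
\end{proof}

Call a set $S$ of variables \emph{inert} for an equivariant map $f$ if $f$
is unchanged when only the variables in $S$ are simultaneously conjugated.
Call $f$ \emph{reduced} if it is equivariant, $n\geq1$, and no nonempty
set is inert.

\begin{rem}\label{reduce}
Let $f$ be equivariant with a non-scalar value, and let $S_0$ be a maximal
inert set, possibly empty. Then $S_0$ does not contain all the variables.
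Substituting elements of $D$ for the variables in $S_0$ gives an
equivariant map, and for a general substitution this map is reduced.
Indeed, inertness of a nonempty set $S$ of remaining variables is a closed
condition on the substitution. If it always held, then $S_0\cup S$ would
be inert for $f$.
\end{rem}

Let $S$ be a nonempty set of variables. Values $y$ in $D$ of the other
variables give a linear map $f_S(y)\colon D^{\otimes S}\to D$. Denote its
image by $L_S(y)$, and its rank for general $y$ by $r_S$.

\begin{lemma}\label{pencil}
Let $f$ be reduced. Suppose that $r=r_S\le3$ and that $r_{S\cup\{k\}}>r$
for all $k\notin S$. Then there is $k\notin S$ with the following
property. Put $x_k=z_0y_k+z_1y_k'$, where $y_k,y_k'$ and the values of the
other variables outside $S$ are general. Then the kernel and the image of
$f_S$ both vary with $z=(z_0,z_1)$, and
\begin{equation}\label{form}
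f=\sum_{j\le d}\phi_j(x_S)\,w_j(z)+\sum_{d<j\le r}\phi_j(x_S,z)\,w_j,
\qquad 0<d<r .
\end{equation}
Here everything is defined over $F$, the $\phi_j$ are multilinear forms,
the $w_j(z)$ are linear in $z$, and
$w_1(z),\dots,w_d(z),w_{d+1},\dots,w_r$ are independent for every nonzero
$z\in\bar F^2$.
\end{lemma}

\begin{proof}
Suppose that the kernel $N$ of $f_S(y)$ is the same for all general $y$.
Then it is the common kernel of all the $f_S(y)$, so
$\bar D^{\otimes S}/\bar N$ is a rational representation of
$\operatorname{PGL}_3(\bar F)$ of dimension at most $3$. It is nontrivial,
because $S$ is not inert. The group $\operatorname{PGL}_3(\bar F)$ is
simple and has dimension $8$, so it is mapped bijectively onto
$\operatorname{SL}_3(\bar F)$. This is impossible, since the latter group
has nontrivial center.

Hence the kernel depends on some variable $k\notin S$. The image depends
on it as well, since $r_{S\cup\{k\}}>r$. On the line $\PP^1_F$ with
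coordinate $z$ we obtain a map
$D^{\otimes S}\otimes\OO(-1)\to D\otimes\OO$. The saturation $\mathcal L$
of its image is a subbundle of rank $r$. By Grothendieck's splitting
theorem, $\mathcal L$ is a sum of line bundles. Each of them embeds in a
trivial bundle and receives a nonzero map from $\OO(-1)$. Thus
$\mathcal L\cong\OO(-1)^d\oplus\OO^{r-d}$, which gives \eqref{form}. The
image would be constant if $d=0$, and the kernel would be constant if
$d=r$.
\end{proof}

\begin{lemma}\label{three}
If $f$ is reduced and $r_S=3$, then $L_S(y)$ is not commuting for general
$y$.
\end{lemma}

\begin{proof}
Enlarging $S$ without changing $r_S$ does not change the general spaces
$L_S(y)$. So we may assume that Lemma~\ref{pencil} applies. To be
commuting is a closed condition on $y$, so it suffices to get a
contradiction when it holds for all $y$.

In \eqref{form}, put $a=w_3^{-1}w_1$ and $b=w_3^{-1}w_2$. For almost all
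$z\in\PP^1(F)$ we have $\langle1,a,b\rangle=F[a]=F[b]$. If $d=1$, then $b$
is constant, so the image does not vary, a contradiction. If $d=2$, write
$$a(z)^2=\alpha(z)+\beta(z)a(z)+\gamma(z)b(z).$$
The coefficients have no poles, because $1,a(z),b(z)$ are independent for
all $z\neq0$. Thus $\gamma$ is a linear form over $F$. At a zero of
$\gamma$ in $\PP^1(F)$, the element $a(z)\in D\setminus F$ satisfies a
quadratic equation over $F$. This is impossible.
\end{proof}

\begin{prop}\label{plane}
Let $f$ be reduced, and let $\tau\colon D^n\to F$ be a nonzero multilinear
form. For general $x_1,x_1',x_2,\dots,x_n\in D$, there is a
$3$-dimensional subspace $M\subseteq D$ such that:
\begin{enumerate}
\item[(i)] $M$ contains $f(x_1,x_2,\dots,x_n)$ and $f(x_1',x_2,\dots,x_n)$;
\item[(ii)] $\bar M\subseteq\Image f$, and $\bar M$ contains no matrix of
rank one;
\item[(iii)] for some nonzero $F$-linear form $\ell$ on $M$, each singular
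$y\in\bar M$ with $\ell(y)\ne0$ is the value of $f$ at a point where
$\tau\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{rankone}, the second half of (ii) holds as soon as $M$ is
not commuting.

CASE I. $r_{\{1\}}\geq3$. For general $x_1''$, the map
$f(\cdot,x_2,\dots,x_n)$ is injective on
$\langle x_1,x_1',x_1''\rangle$. Let $M=\langle b,b',b''\rangle$ be the
image. Then $\tau$ induces a form $\ell$ as in (iii). If $r_{\{1\}}=3$,
then $M$ is not commuting by Lemma~\ref{three}. If $r_{\{1\}}\ge4$, then
for general $x_1''$ the element $b^{-1}b''$ lies outside the
$3$-dimensional centralizer of $b^{-1}b'$. So again $M$ is not commuting.

CASE II. $r_{\{1\}}\le2$. Take $S\ni1$ maximal with $r_S=r_{\{1\}}$. By
Lemma~\ref{pencil}, $r_S=2$, and on a general line in some variable $k$ we
have
$$f=\phi\,w(z)+\psi(z)\,w_2,\qquad \psi(z)=z_0\psi_0+z_1\psi_1 .$$
Here $\phi,\psi_0,\psi_1$ are multilinear forms in $x_S$. They are
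independent, since the kernel varies. Let $M$ be the $3$-dimensional space
spanned by $w_2$ and the $w(z)$. It satisfies (i). By
Lemma~\ref{small}(a), $\langle w(z),w_2\rangle\subseteq\Image f$ for every
nonzero $z\in\bar F^2$. Hence $\bar M\subseteq\Image f$.

If $r_{S\cup\{k\}}=3$, then $M$ is not commuting by Lemma~\ref{three}.
Suppose that $r_{S\cup\{k\}}\ge4$, and write $L(y_k)$ for $L_S$ as a
function of the $k$-th variable. For general $y_k''$, the plane $L(y_k'')$
meets both $L(y_k)$ and $L(y_k')$ nontrivially, but does not lie in their
sum $M$. So it contains their intersection $Fw_2$. The planes $L(y_k'')$
span a space of dimension at least $4$. Hence for general $y_k''$, the
space $w_2^{-1}L(y_k'')$ does not centralize $w_2^{-1}L(y_k)$. Taking such
a $y_k''$ in place of $y_k'$, we see that $M$ is not commuting.

It remains to prove (iii) in Case II. Write $\tau(z)$ for the restriction
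of $\tau$ to our line. It is a multilinear form in $x_S$, depends linearly
on $z$, and is not identically zero. By Remark~\ref{factors}, the
irreducible factors of $\phi$ are defined over $F$. After giving general
values in $D$ to the variables of any common factor, we may assume that
$\phi,\psi_0,\psi_1$ have no common factor. If $\tau=\ell\circ f$ for a
linear form $\ell$ on $M$, we are done. So assume that this is not the
case.

Let $y\in\bar M$ be nonzero and singular, and suppose that $\tau$ vanishes
on $f^{-1}(y)$. As $w_2$ is invertible, we may scale $y$ so that
$y=w(z)+\lambda w_2$, with one coordinate of $z$ equal to $1$. Then $3$
divides $[F(z,\lambda):F]$. Put $\theta_\lambda=\psi(z)-\lambda\phi$ and
$c=\gcd(\phi,\psi(z))$. Wherever $\theta_\lambda=0$ and $\phi\ne0$, the
value of $f$ is a nonzero multiple of $y$. Hence $\theta_\lambda/c$
divides $\tau(z)$. The same holds for all Galois conjugates of
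$(z,\lambda)$.

Suppose first that $[F(z):F]\ge3$. An irreducible factor of $c$ is defined
over $F$, so it divides $\psi$ at the conjugates of $z$, and hence divides
$\psi_0$ and $\psi_1$. Thus $c=1$, and
$\tau(z)\in\langle\phi,\psi(z)\rangle$. The expression
$\tau(z)\wedge\phi\wedge\psi(z)$ is quadratic in $z$ and vanishes at three
points of $\PP^1$, so it vanishes identically. Since $\phi,\psi_0,\psi_1$
are independent, this gives $\tau(z)=\kappa\psi(z)+\kappa'(z)\phi$, with
$\kappa$ constant and $\kappa'$ linear. Then $\tau$ has the form
$\ell\circ f$, contrary to our assumption.

Therefore $[F(z):F]\le2$, and $\lambda$ has a conjugate
$\lambda'\ne\lambda$ over $F(z)$. The forms $\theta_\lambda/c$ and
$\theta_{\lambda'}/c$ are coprime, involve the same variables, and both
divide $\tau(z)$. By Remark~\ref{factors}, $\tau(z)=0$. At most one point
$z^*\in\PP^1$ has this property, and it is defined over $F$. We take for
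$\ell$ a nonzero form vanishing on $\langle w(z^*),w_2\rangle$, or any
nonzero form if there is no such point.
\end{proof}

\begin{lemma}\label{bezout}
Let $M\subseteq D$ be $3$-dimensional. Let $\ell,Q,C$ be forms on $M$ over
$F$, of degrees $1,2,3$, with $\ell\ne0$ and $Q\notin F\ell^2$. Suppose
that every common zero of $\ell,Q,C$ in $\bar M$ is singular. Then $Q$ and
$C$ have a common zero $y\in\bar M$ with $\ell(y)\neq0$.
\end{lemma}

\begin{proof}
Let $Q'=Q/\ell$ if $\ell$ divides $Q$, and $Q'=Q$ otherwise. Then $\ell$
does not divide $Q'$. The forms $Q'$ and $C$ have a common zero $y$ in the
projective plane $\PP(\bar M)$. If $\ell(y)=0$, then $y$ is defined over
an extension of $F$ of degree at most $2$. It is then invertible, contrary
to the hypothesis.
\end{proof}

\section{Proof of the main Theorem}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(1)}]
In characteristic $3$, $\chi$ acts on $A_0$ as a single Jordan block. Its
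invariant subspaces are $0\subset K\subset H\subset A_0$. For
$d=\diag\{d_1,d_2,d_3\}$ we have
\begin{equation}\label{w2}
\omega_2(d)=\omega_1(d)(d_1+d_2)-(d_1-d_2)^2 .
\end{equation}
In particular, every non-scalar $d\in H$ has $\omega_2(d)\neq0$.

By Lemma~\ref{span}, there is $g$ with $|g|=0$ such that the values of
$p_g$ span $H$ if $p$ is trace-vanishing, and span $A_0$ otherwise. In
both cases $p_g$ has a non-scalar value in $H$. This is clear in the first
case. If it failed in the second case, then $(p_g)_{11}-(p_g)_{22}$ would
vanish on $\{\tr p_g=0\}$. By Remark~\ref{factors} it would be a constant
multiple of $\tr p_g$, and the values would not span $A_0$.

The matrix $\diag\{\lambda,\lambda,\mu\}$ has trace $\mu-\lambda$. So
Propositions~\ref{crit} and~\ref{weyl} together give
$\ssl_3(K)\subseteq\Image p$. This finishes the proof when $p$ is
trace-vanishing.

Now let the values of $p_g$ span $A_0$. By Lemma~\ref{small}(b), they
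include the complement of a plane $U'$ in $A_0$. For $\lambda\neq\mu$, the
cyclic permutations of $\diag\{\lambda,\lambda,\mu\}$ span $A_0$. So one
of them lies outside $U'$, and is a value of $p$.

It remains to obtain the nonderogatory matrices with $\omega_1=1$ and
$\omega_2=\alpha$, for any $\alpha\in K$. By \eqref{w2}, the quadratic
form $\omega_2-\alpha\omega_1^2$ on $A_0$ is nondegenerate. Its zero set
$\mathcal C$ is an irreducible cone of dimension $2$ that is not contained
in $U'$. Hence some irreducible component $X$ of $p_g^{-1}(\mathcal C)$
has dense image in $\mathcal C$. By Remark~\ref{stable}, $X$ is
$\chi$-stable, and Lemma~\ref{cyclic} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(2)}]
We verify the hypothesis of Proposition~\ref{crit}. In case (c),
Lemma~\ref{span} gives matrix units of $M_2(K)\subset M_3(K)$ on which $p$
has a nonzero diagonal value. This value is $\diag\{c,-c,0\}$, and
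$\omega_2=-c^2\ne0$.

In cases (a) and (b), choose $g$ with $|g|=0$ such that $p_g$ has a
non-scalar value. Define multilinear forms on $V_g$ by
$$h_k=\sum_{j\in\mathbb Z_3}\varepsilon^{kj}(p_g)_{jj},\qquad k=0,1,2 .$$
Then $h_0=\omega_1(p_g)$ and $h_1h_2=\omega_1(p_g)^2-3\omega_2(p_g)$. So we
need a point at which $h_0=0$ and $h_1h_2\neq0$.

There is a ring automorphism $\theta$ of $K[V_g]$ that preserves the
degree in each $x_i$ and, up to signs, fixes $h_0$ and interchanges $h_1$
and $h_2$. In case (a), take an automorphism of $K$ that fixes the
coefficients of $p$ and sends $\varepsilon$ to $\varepsilon^2$, and let it
act on the coefficients of polynomials. In case (b), use the
anti-automorphism $e_{ij}\mapsto e_{-j,-i}$ of $M_3(K)$, which preserves
each $A_k$.

One of $h_1,h_2$ is nonzero, so both are. If $h_0=0$ we are done. Suppose
that $h_0\ne0$ and that $h_1h_2$ vanishes on $\{h_0=0\}$. Each irreducible
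factor $\phi$ of $h_0$ divides $h_1$ or $h_2$. By Remark~\ref{factors},
$\theta(\phi)$ is proportional to $\phi$, so $\phi$ divides both. Hence
$h_1$ is a nonzero constant multiple of $h_0$. This is a contradiction,
because $\chi$ fixes $h_0$ and multiplies $h_1$ by a primitive cube root
of $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(3)}]
By the Nullstellensatz, a matrix of $M_3(K)$ that is a value of $p$ on
$\bar D=M_3(\bar F)$ is also a value on $M_3(K)$. So we may work over
$\bar F$. Lemma~\ref{scalar} with $\sigma=\tr p$ gives the scalar
matrices. Let $a\in M_3(K)$ be nonderogatory, scaled so that $\tr a=1$.

CASE I. $a$ has at least two distinct eigenvalues. Let $\lambda$ be the
double eigenvalue of $a$ if there is one, and let $\lambda=0$ otherwise.
Then $3\lambda\ne1$, so the map $s(y)=y-\lambda\tr(y)I$ is invertible. Let
$f$ be the reduced map obtained from $p$ by Remark~\ref{reduce}. Then
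$s\circ f$ is reduced as well.

Since $\Image p$ is dense and the substitution is general, $\omega_1(f)$
is nonzero and $\omega_2(f)/\omega_1(f)^2$ is not identically $1/3$. By
Lemma~\ref{scalar}, this ratio does take the value $1/3$. So it depends on
some variable, say $x_1$. Apply Proposition~\ref{plane} to $s\circ f$,
with any $\tau$. On the space $s^{-1}(M)$ put
$$\ell=\omega_1,\qquad Q=\omega_2-\omega_2(a)\omega_1^2,\qquad
C=\omega_3-\omega_3(a)\omega_1^3 .$$
By (i), $\ell\neq0$ and $Q\notin F\ell^2$. The common zeros of $\ell,Q,C$
are nilpotent. Lemma~\ref{bezout} and (ii) now give a value $y$ of $p$
with the same characteristic polynomial as $a$, such that $y-\lambda I$
does not have rank one. Thus $y$ is similar to $a$.

CASE II. $a$ has a single eigenvalue. Let $f$ be the reduced map obtained
from $p-\frac13\tr(p)I$, and let $\tau$ be obtained from $\tr p$ by the
same substitution. By density, $\tau\neq0$ and $\omega_2(f)\ne0$.

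We claim that for some variable, say $x_1$, the binary quadratic form
$$\omega_2\bigl(f(z_0x_1+z_1x_1',x_2,\dots,x_n)\bigr)$$
has nonzero discriminant for general $x_1,x_1',x_2,\dots,x_n$. Suppose
not. If $\Char K\neq2$, then $\omega_2(f)$ has rank one as a quadratic
form in each variable, so each of its irreducible factors occurs twice. If
$\Char K=2$, then all the exponents in $\omega_2(f)$ are even. In both
cases $\omega_2(f)=\sigma^2$ for a multilinear form $\sigma$ over
$\bar F$. This form is invariant, since $\operatorname{PGL}_3(\bar F)$ has
no nontrivial characters. By Lemma~\ref{scalar}, $f$ is scalar at some
point where $\sigma\ne0$. As $f$ has trace $0$, it vanishes at this point,
a contradiction.

Take $M$ and $\ell$ from Proposition~\ref{plane}, and put $Q=\omega_2$ and
$C=\omega_3$. By the claim and (i), $Q\notin F\ell^2$. Lemma~\ref{bezout}
gives a nilpotent $y\in\bar M$ with $\ell(y)\ne0$. By (ii), $y$ has rank
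$2$. By (iii), $y+cI$ is a value of $p$ for some $c\neq0$. A scalar
multiple of this value is similar to $a$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor1} and~\ref{cor2}]
In Corollary~\ref{cor1} we may assume that $p$ is noncentral. Then
$\ssl_3(K)\subseteq\Image p$ by part (2). If the inclusion is strict, then
the closure of $\Image p$, being irreducible, is $M_3(K)$, and part (3)
applies.

In Corollary~\ref{cor2} we may assume that $p$ has degree $m\geq2$. Then
$p$ is trace-vanishing, hence noncentral, and
$p^{\mathrm{rev}}=(-1)^{m-1}p$. So $\Image p=\ssl_3(K)$. Adding scalars to
the arguments does not change the value of $p$, so the arguments may be
taken in $\ssl_3(K)$.
\end{proof}

\section{Open problems}\label{open}

Let $\Char K\neq3$. By Theorem~\ref{main}, Conjecture~\ref{LK} for
$M_3(K)$ is equivalent to positive answers to the following two problems.

\begin{prm}\label{p1}
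Does the image of every noncentral multilinear polynomial contain
$\ssl_3(K)$?
\end{prm}

\begin{rem}
By Proposition~\ref{crit}, in a counterexample to Problem~\ref{p1} every
trace zero value of every $p_g$ with $|g|=0$ would be a multiple of
$\diag\{1,\varepsilon,\varepsilon^2\}$ or of
$\diag\{1,\varepsilon^2,\varepsilon\}$. The problem includes the question
whether a multilinear polynomial with arbitrary coefficients can have the
$3$-scalar matrices as its image, which is listed as open in \cite{BMRY}.
\end{rem}

\begin{prm}
If the image of a multilinear polynomial is dense in $M_3(K)$, does it
contain $I+e_{12}$ and all the matrices $\diag\{\lambda,\lambda,\mu\}$ of
nonzero trace?
\end{prm}

\end{document}
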